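\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72,centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\WP}{{\rm WP}^\eps}
\newcommand{\op}{{\rm op}_\eps}
\newcommand{\e}{{\rm e}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A^\eps}
\newcommand{\cQ}{\mathcal Q^\eps}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The semiclassical limit of fewest switches surface hopping]{The semiclassical limit of fewest switches surface hopping at conical intersections}
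\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semiclassical limit of Tully's fewest switches surface hopping algorithm for a wave packet that passes through a conical intersection, and we compare it with the Schr\"odinger equation. In general the original algorithm does not converge to the quantum dynamics: hops persist away from the crossing, at an explicit rate of order one. If the electronic amplitudes are collapsed at a rate $\gamma_\eps$ with $1\ll\gamma_\eps\ll\eps^{-1/2}$, the algorithm does converge. This holds for any number of levels and for transversal crossings of any multiplicity, including those for which no Landau--Zener formula is available. At a generic two-level intersection both conditions on $\gamma_\eps$ are necessary. At a second passage the algorithm can fail for every choice of $\gamma_\eps$, even when no two branches interfere.
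\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the system of $N$ Schr\"odinger equations
\begin{equation}\label{system}
i\eps\partial_t\psi^\eps=-\frac{\eps^2}{2}\Delta\psi^\eps+V(x)\psi^\eps,\qquad \psi^\eps(t_0)=\psi^\eps_0\in L^2(\R^d,\C^N).
\end{equation}
The potential $V$ is smooth, takes real symmetric values, and has bounded derivatives of order two and higher. Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues and $\Upsilon\subset\R^d$ the closed set on which two of them coincide. Off $\Upsilon$, the eigenvalues and their projectors $\Pi_k$ are smooth, and each level carries a Hamiltonian $h_k(x,\xi)=\frac12|\xi|^2+\lambda_k(x)$. The data are wave packets,
$$\WP_z\varphi(x)=\eps^{-d/4}\,\e^{\frac i\eps p\cdot(x-q)}\,\varphi\Big(\frac{x-q}{\sqrt\eps}\Big),\qquad z=(q,p).$$

\begin{assumption}\label{hyp:data}
We have $\psi^\eps_0=\vec e_0\,\WP_{z_0}\varphi$, where $\varphi\in\mathcal S(\R^d)$, $\|\varphi\|_{L^2}=1$, $q_0\notin\Upsilon$, and $\vec e_0$ is a real unit eigenvector for $\lambda_j(q_0)$. The trajectory $z^{\rm in}=(q^{\rm in},p^{\rm in})$ of $h_j$ issued from $z_0$ at time $t_0<0$ avoids $\Upsilon$ on $[t_0,0)$. At time $0$ it reaches a point $z^\flat=(q^\flat,p^\flat)$ with $q^\flat\in\Upsilon$.
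\end{assumption}

The crossing enters through first order perturbation theory. Let $V^\flat=V(q^\flat)=\sum_a\Lambda_aP_a$ be the spectral decomposition at the crossing point, and set
$$L(y)=\sum_aP_a\,\big(dV(q^\flat)y\big)\,P_a,\qquad y\in\R^d.$$
Let $\Omega$ be the open cone of those $y$ for which the restriction of $L(y)$ to the range of each $P_a$ has simple spectrum. We call $y$ \emph{regular} if the whole line $y+\R p^\flat$ lies in $\Omega$.

\begin{assumption}\label{hyp:crossing}\
\begin{enumerate}
\item The crossing is transversal: $p^\flat\in\Omega$.
\item Almost every $y\in\R^d$ is regular.
\end{enumerate}
\end{assumption}

The set $\Upsilon$ need not be a manifold. Real symmetric matrices with a multiple eigenvalue have codimension two, so (2) holds whenever the trace-free part of each block of $L$ is onto. The main example is the \emph{two-level conical case}, in which $N=2$,
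\begin{equation}\label{conical}
\begin{gathered}
V=v\,{\rm Id}+A(w),\qquad A(w)=\begin{pmatrix}w_1&w_2\\w_2&-w_1\end{pmatrix},\\
{\rm Rank}\,dw(q^\flat)=2,\qquad dw(q^\flat)p^\flat=r\omega,\quad r>0,\quad|\omega|=1.
\end{gathered}
\end{equation}
The levels are then labelled by $\pm$, with $\lambda_\pm=v\pm|w|$.

\smallskip

In molecular applications $d$ is large, and \eqref{system} is replaced by an ensemble of random classical trajectories. The standard choice is Tully's fewest switches algorithm \cite{Tu}, which we recall in continuous time. Its state consists of a point $z=(q,p)$ with $q\notin\Upsilon$, an active level $\ell$, and a unit vector $c\in\C^N$. Choose real orthonormal eigenvectors $e_k(q)$ locally; their signs play no role. Put
$$c_k=e_k\cdot c,\qquad\rho_k=|c_k|^2,\qquad d_{\ell k}=(e_\ell\cdot\partial_{x_i}e_k)_{1\le i\le d},$$
and, for $k\neq\ell$,
\begin{equation}\label{flux}
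J_{\ell k}=2\,(p\cdot d_{\ell k})\,{\rm Re}(\overline{c_\ell}\,c_k)=2\,{\rm Re}\,\big\langle\Pi_\ell\,(p\cdot\nabla\Pi_k)\,c,c\big\rangle.
\end{equation}
The state evolves by three rules.
\begin{itemize}
\item \emph{Transport.} The point $z$ follows the flow of $h_\ell$, and $i\eps\dot c=V(q)c$. Thus $\dot\rho_\ell=-\sum_{k\ne\ell}J_{\ell k}$.
\item \emph{Hops.} A hop to level $k$ is attempted at the rate $[J_{\ell k}]_+/\rho_\ell$. Let
$$n=d_{\ell k}/|d_{\ell k}|,\qquad\mathcal D=(p\cdot n)^2+2\big(\lambda_\ell(q)-\lambda_k(q)\big).$$
If $\mathcal D>0$, the active level becomes $k$ and the component $p\cdot n$ of the momentum becomes ${\rm sgn}(p\cdot n)\sqrt{\mathcal D}$, which conserves energy. Otherwise the hop is \emph{frustrated} and nothing happens.
\item \emph{Collapses.} At a constant rate $\gamma_\eps\ge0$, the vector $c$ is replaced by $\Pi_\ell c/|\Pi_\ell c|$.
\end{itemize}
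Tully's original algorithm is the case $\gamma_\eps=0$. The third rule is the simplest form of the stochastic decoherence corrections used in chemistry, see \cite{SBPR,JT}. A trajectory is \emph{discarded} if it reaches $\Upsilon$ or if infinitely many events accumulate. It then contributes zero to all expectations.

We write $\E^\eps_\zeta$ for the expectation when the algorithm starts at time $t_0$ from $z_0+\sqrt\eps\,\zeta$, with $\ell=j$ and $c=e_j$. The initial points are sampled from the Wigner function of the profile,
$$W_\varphi(y,\xi)=(2\pi)^{-d}\int\varphi\big(y+\tfrac x2\big)\,\overline{\varphi\big(y-\tfrac x2\big)}\,\e^{-ix\cdot\xi}\,dx.$$
An \emph{observable} is a family $a=(a_k)_{1\le k\le N}$ of bounded continuous functions on $\R^{2d}$. It is a \emph{test observable} if each $a_k$ is smooth and compactly supported in $(\R^d\setminus\Upsilon)\times\R^d$. With $\op$ the semiclassical Weyl quantization, the quantities to be compared are
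$$\cA(t,a)=\int_{\R^{2d}}W_\varphi(\zeta)\,\E^\eps_\zeta\big[a_{\ell(t)}(z(t))\big]\,d\zeta,\qquad
\cQ(t,a)=\sum_k\big\langle\op(a_k\Pi_k)\psi^\eps(t),\psi^\eps(t)\big\rangle.$$
We say that the algorithm is \emph{consistent} on a time interval if $\cA(t,a)-\cQ(t,a)\to0$ as $\eps\to0$, for every $t$ in the interval, every profile and every test observable.

\smallskip

The quantum dynamics at a two-level conical intersection is well understood. Gaussian wave packets were treated by Hagedorn \cite{Hag}, general profiles by Fermanian Kammerer, Gamble and Hari \cite{FGH}, and packets passing near the crossing by Curely \cite{Cu}. Wigner measures were treated in \cite{FG}, and a particular three-level model in \cite{FR}. One purpose of this theory is to justify surface hopping. That has been achieved for algorithms which hop at a minimum of the gap and take the Landau--Zener formula as an input \cite{LT,FL08,FL17}. For separated levels, Lu and Zhou \cite{LZ} derived a method in the spirit of Tully's, with different rates and with complex weights.

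Tully's algorithm uses no model of the crossing, and none of these results applies to it. The survey \cite[Section~2]{LL} records that no rigorous derivation of it was known. Formal derivations \cite{SOL,Ka} indicate that some decoherence is needed, while computations \cite{Ru} show that the usual corrections are often too strong. We turn both observations into theorems and find the exact range of admissible rates.

The ingredients are the following.
\begin{enumerate}
\item In a layer of duration $\sqrt\eps$ around the crossing time, the equation and the algorithm reduce to the same system of ordinary differential equations. For the equation, this idea is due to Hagedorn \cite{Hag}.
\item Along a prescribed path, Tully's rates define a jump process of Bell's type, whose law is exactly $(\rho_k)$, see \cite{GT}.
\item A bound on the rotation of the eigenspaces controls the equation and the algorithm alike between the layer and the adiabatic region.
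\item In the adiabatic region the flux $J_{\ell k}$ oscillates with mean zero, but its positive part has a nonzero mean.
\end{enumerate}

\subsection{The parameters of the limit}

\subsubsection{Outgoing trajectories}
For each $k$, exactly one trajectory $z_k$ of $h_k$ leaves $z^\flat$ at time $0$ (Lemma~\ref{lem:traj}). We fix $T>0$ such that none of them meets $\Upsilon$ on $(0,T]$.

\subsubsection{Impact parameters}
The matrix $M(t)=\Hess\lambda_j(q^{\rm in}(t))$ is $O(1/|t|)$, so $K(t)=\int_{t_0}^tM(s)\,ds$ grows at most logarithmically. With $Z=\dot Y+KY$, the Jacobi equation $\ddot Y=-MY$ becomes
\begin{equation}\label{jacobi}
\dot Y=Z-KY,\qquad\dot Z=K(Z-KY),\qquad(Y,Z)(t_0)=\zeta.
\end{equation}
This Hamiltonian system has integrable coefficients on $[t_0,0]$. Hence $B\zeta=Y(0)$ defines a surjective linear map $B:\R^{2d}\to\R^d$. Let $\nu$ be the image of $W_\varphi(\zeta)\,d\zeta$ under $B$. By Lemma~\ref{lem:profile}, it is a probability measure with a density.

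\subsubsection{Transition probabilities}
For $y\in\Omega$, let $\pi_1(y),\dots,\pi_N(y)$ be the eigenprojectors of $V^\flat+\mu L(y)$, in increasing order of the eigenvalues, for small $\mu>0$. They do not depend on $\mu$, they commute with $V^\flat$, and they are smooth and positively homogeneous of degree zero. For regular $y$ and $0\le\kappa<\infty$, consider
\begin{equation}\label{lindblad}
\partial_s\varrho=-i[L,\varrho]-\kappa\Big(\varrho-\sum_l\pi_l\,\varrho\,\pi_l\Big),
\end{equation}
where $L$ and $\pi_l$ are evaluated at $y+sp^\flat$. For two levels this is a Landau--Zener problem with dephasing, of the kind studied in \cite{AFGG}. We solve it with $\varrho(-R)=\pi_j(y-Rp^\flat)$ and set
\begin{equation}\label{def:T}
\cT^\kappa_k(y)=\lim_{R\to\infty}\tr\big(\pi_k(y+Rp^\flat)\,\varrho(R)\big),\qquad\cT^\infty_k(y)=\delta_{jk}.
\end{equation}
The limit exists by Lemma~\ref{lem:T}, and $\sum_k\cT^\kappa_k=1$. In the two-level conical case, the Landau--Zener formula \cite{Ze,FG} reads
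\begin{equation}\label{LZ}
\cT^0_k(y)=\e^{-\pi\eta(y)^2}\quad(k\ne j),\qquad\eta(y)=r^{-1/2}\,\omega^\perp\cdot dw(q^\flat)y,
\end{equation}
where $\omega^\perp=(-\omega_2,\omega_1)$. In that case $y$ is regular exactly when $\eta(y)\ne0$.

\subsubsection{The averaged process}
Let $y$ be regular and $0\le\gamma<\infty$. The averaged process has states $(z,\ell,\rho)$, where $\rho$ is a probability vector. It starts at time $0$ from $z^\flat$, with $\rho=\cT^0(y)$ and with $\ell$ distributed according to $\rho$. Between events, $z$ follows the flow of $h_\ell$ and $\rho$ is constant. A hop to level $k$ is attempted at the rate
\begin{equation}\label{avrate}
\frac2\pi\,|p\cdot d_{\ell k}(q)|\,\sqrt{\rho_k/\rho_\ell}
\end{equation}
and is carried out by the same rule as before. At the rate $\gamma$, the vector $\rho$ is replaced by $(\delta_{\ell k})_k$. The process is discarded if it returns to $\Upsilon$, if events accumulate, or if it attempts a hop with $\mathcal D=0$. We denote its law by $\overline\PP_y$ and its expectation by $\overline\E_y$.

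\subsection{Main results}

Assumptions \ref{hyp:data} and \ref{hyp:crossing} are in force throughout, and $\eps$ may tend to zero along any sequence. We begin with the quantum dynamics.

\begin{theorem}[Limit of the equation]\label{theo:quantum}
For $t\in(0,T]$ and every test observable $a$,
$$\lim_{\eps\to0}\cQ(t,a)=\sum_km_k\,a_k(z_k(t)),\qquad m_k=\int\cT^0_k\,d\nu.$$
The population $\int_{\R^d\setminus\Upsilon}|\Pi_k\psi^\eps(t)|^2dx$ of level $k$ tends to $m_k$.
\end{theorem}

In the two-level conical case this follows from the works cited above. Our proof covers all multiplicities at once. The next theorem describes the algorithm in every regime of the collapse rate.

\begin{theorem}[Limit of the algorithm]\label{theo:algo}
Assume that $\gamma_\eps\to\gamma\in[0,\infty]$ and $\sqrt\eps\,\gamma_\eps\to\kappa\in[0,\infty]$. Let $y=B\zeta$ be regular, let $t\in(0,T]$, and let $a$ be an observable.
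\begin{enumerate}
\item If $\gamma=\infty$, then
$$\lim_{\eps\to0}\E^\eps_\zeta\big[a_{\ell(t)}(z(t))\big]=\sum_k\cT^\kappa_k(y)\,a_k(z_k(t)).$$
\item If $\gamma<\infty$ and $0\le a_k\le1$, then every limit point of
$$\E^\eps_\zeta\big[a_{\ell(t)}(z(t))\big]-\overline\E_y\big[a_{\ell(t)}(z(t))\big]$$
lies between $0$ and $\overline\PP_y(\text{discarded by time }t)$. In particular, $(z(t),\ell(t))$ converges in law to the averaged process as long as the latter is almost surely not discarded.
\end{enumerate}
\end{theorem}

\begin{corollary}[Justification of the algorithm]\label{cor:main}
If $\gamma_\eps\to\infty$ and $\sqrt\eps\,\gamma_\eps\to0$, then fewest switches surface hopping is consistent on $(0,T]$.
\end{corollary}

Neither condition can be weakened. In the two-level conical case, the angular velocity of the vector $w$ along $z_+$ tends, as $t\to0^+$, to
\begin{equation}\label{def:theta}
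\vartheta=\frac1{2r}\,\omega^\perp\cdot\Big(d^2w(p^\flat,p^\flat)-dw\,\big(\nabla v+{}^tdw\,\omega\big)\Big),
\end{equation}
with all derivatives taken at $q^\flat$. Generically $\vartheta\ne0$. Let ${\bf 1}_+$ be the observable with $a_+=1$ and $a_-=0$.

\begin{theorem}[Necessity of the two conditions]\label{theo:sharp}
Consider the two-level conical case.
\begin{enumerate}
\item If $\gamma_\eps\to\gamma<\infty$, and in particular for Tully's original algorithm, then as $t\to0^+$
$$\limsup_{\eps\to0}\Big|\cA(t,{\bf 1}_+)-m_++t\,\frac{|\vartheta|}\pi\int\sqrt{\cT^0_+\cT^0_-}\,d\nu\Big|=o(t).$$
\item If $\sqrt\eps\,\gamma_\eps\to\kappa\in(0,\infty]$, there is a Gaussian profile for which $\lim_{\eps\to0}\cA(t,{\bf 1}_+)\ne m_+$ at every $t\in(0,T]$.
\item If $\vartheta\ne0$, the algorithm is consistent on $(0,T]$ if and only if $\gamma_\eps\to\infty$ and $\sqrt\eps\,\gamma_\eps\to0$.
\end{enumerate}
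\end{theorem}

The integral in (1) is positive for every profile. So when $\vartheta\ne0$, the original algorithm drains the upper level at a rate independent of $\eps$, while the true population stays constant.

\smallskip

Finally, the restriction to one passage cannot be removed. Consider the two-level conical case with $j=-$, under the standing hypotheses of \cite{FGH}: $dw$ has rank two on $\Upsilon$, and the gap has a polynomial lower bound at infinity. Suppose that $z_+$ first returns to $\Upsilon$ at a time $t^\sharp$, at a point where \eqref{conical} holds, and that $z_-$ avoids $\Upsilon$ on $(0,t^\sharp]$. Only one branch arrives at the second crossing, so there is no interference.

Set $M(t)=\Hess\lambda_+(q_+(t))$ on $(0,t^\sharp)$. On both sides of $t=0$ we then have $M(t)=\Gamma_0/t+O(1)$, where $\Gamma_0y\cdot y=\eta(y)^2$. We extend $K$ by a principal value, so that $K(t)-\Gamma_0\ln|t|$ is continuous at $0$. The system \eqref{jacobi} now has integrable coefficients on $[t_0,t^\sharp]$. If $\eta^\sharp$ is the form \eqref{LZ} at the second crossing, the two impact parameters are the linear forms
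$$l_1(\zeta)=\eta(Y(0)),\qquad l_2(\zeta)=\eta^\sharp(Y(t^\sharp)).$$

\begin{theorem}[Failure at the second passage]\label{theo:second}
Assume that the Poisson bracket $\beta=\{l_1,l_2\}$ is not zero and that $\sqrt\eps\,\gamma_\eps\to0$. For every $t>t^\sharp$ close to $t^\sharp$, there are a Gaussian profile and a test observable such that $\cA(t,a)-\cQ(t,a)$ does not tend to zero.
\end{theorem}

Together with Theorem~\ref{theo:sharp}(2), this shows that no choice of $\gamma_\eps$ gives consistency through both passages. The cause is diffraction. The first transition localizes $l_1$ and therefore spreads $l_2$, and the trajectories do not reproduce this effect.

\begin{remark}
Both failures occur for the linear Jahn--Teller potential $V=A(x_1,\alpha x_2)$ on $\R^2$, with $0<\alpha<1$. Here $\vartheta=(1-\alpha^2)\omega_1\omega_2/(2r)$, which is nonzero unless $p^\flat$ lies on an axis.

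If $p^\flat=(1,0)$, the lower branch escapes, and the upper branch $x_1=t-t^2/2$ returns at $t^\sharp=2$. Then $\beta$ is a nonzero multiple of $Y_2(2)$, where $\ddot Y_2=-\alpha^2Y_2/x_1$, $Y_2(0)=0$ and $\dot Y_2(0)=1$. The Wronskian $\dot Y_2x_1-Y_2\dot x_1$ has derivative $(1-\alpha^2)Y_2$. Hence $Y_2/x_1$ increases, and $Y_2(2)=(1-\alpha^2)\int_0^2Y_2\,dt>0$. For the isotropic model $\alpha=1$ of \cite{LT}, the same computation gives $\beta=0$.
\end{remark}

\begin{remark}
Three comments on the scope of these results are in order.
\begin{enumerate}
\item They concern wave packet data and the algorithm without discretization or sampling error. We prove no rate of convergence.
\item In the situation of Corollary~\ref{cor:main}, the probability of a frustrated hop tends to zero. The corollary therefore holds for any treatment of frustrated hops.
\item The decoherence rates in common use are of the order of the gap divided by $\eps$ \cite{GP}, or of a difference of forces times the width of the packet divided by $\eps$ \cite{SBPR}. In the transition layer both are of order $\eps^{-1/2}$, which is the excluded endpoint. These rates depend on the state, and some act by damping, so Theorem~\ref{theo:sharp}(2) does not apply to them literally.
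\end{enumerate}
\end{remark}

\subsection{Outline of the proof, organization and notation}

We fix a large number $R$ and cut the time axis at $\pm R\sqrt\eps$ and $\pm1/R$. We first let $\eps\to0$ and then $R\to\infty$. Section~\ref{sec:classical} contains the estimates on the eigenspaces and on the classical quantities. Section~\ref{sec:adiab} treats times $|t|\ge R\sqrt\eps$. Section~\ref{sec:gap} carries the wave packet and the algorithm across the gap region $|t|\le R\sqrt\eps$. The theorems are proved in Section~\ref{sec:proofs}. Two lemmas on jump processes are placed in the appendix.

Constants $C$ do not depend on $\eps$ or $R$, and constants $C_R$ do not depend on $\eps$. Inequalities are asserted for $R$ large and $\eps$ small depending on $R$. Unless stated otherwise, $o(1)$ refers to $\eps\to0$ with $R$ fixed. For a position $x$ at time $t$ we write
$$X=x-q^\flat-tp^\flat.$$
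The function $\chi\in C_0^\infty(\R^d,[0,1])$ is supported in the unit ball and equals $1$ near $0$. We write $D=-i\nabla$. For a path $(q(t),p(t))$ avoiding $\Upsilon$ we put
$$\Var[t_1,t_2]=\int_{t_1}^{t_2}\sum_k\|p\cdot\nabla\Pi_k(q)\|\,dt.$$

\section{Analysis of the classical quantities}\label{sec:classical}

\subsection{The eigenspaces near the crossing}

\begin{lemma}\label{lem:cone}
As $\mu\to0^+$, the functions $y\mapsto\Pi_k(q^\flat+\mu y)$ converge to $\pi_k$ in $C^\infty_{\rm loc}(\Omega)$. There are $\varsigma,\tau>0$ such that, for $0<|t|\le\tau$ and $|X|\le2\varsigma|t|$,
\begin{gather}
|\lambda_k(x)-\lambda_l(x)|\ge|t|/C\quad(k\ne l),\qquad\|\partial^\alpha\Pi_k(x)\|+|\partial^\alpha\nabla\lambda_k(x)|\le C_\alpha|t|^{-|\alpha|},\label{cone1}\\
\|\xi\cdot\nabla\Pi_k(x)\|\le C\Big(1+\frac{|X|}{t^2}+\frac{|\xi-p^\flat|}{|t|}\Big).\label{cone2}
\end{gather}
\end{lemma}

\begin{proof}
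For $x$ near $q^\flat$, let $P_a(x)$ be the smooth projector associated with the eigenvalues close to $\Lambda_a$. The matrix
$$\mu^{-1}\big(P_a(V-\Lambda_a)P_a\big)(q^\flat+\mu y)$$
is smooth in $(\mu,y)$, and at $\mu=0$ it equals the block $a$ of $L(y)$. For $y$ in a compact subset of $\Omega$ and small $\mu$, it has simple spectrum on the range of $P_a(q^\flat+\mu y)$. Hence
$$\Pi_k(q^\flat+\mu y)\qquad\text{and}\qquad\mu^{-1}\big(\lambda_k(q^\flat+\mu y)-\lambda_k(q^\flat)\big)$$
extend smoothly to $\mu=0$, where they equal $\pi_k(y)$ and the corresponding eigenvalue of $L(y)$. This proves the first claim. The choice $\mu=|t|$, $y=\pm p^\flat+X/|t|$ gives \eqref{cone1}.

The same argument shows that $t\mapsto\Pi_k(q^\flat+tp^\flat)$ is smooth up to $t=0^\pm$. So $p^\flat\cdot\nabla\Pi_k$ is bounded on the axis $X=0$. The bounds \eqref{cone1} with $|\alpha|=1,2$ then give \eqref{cone2}.
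\end{proof}

Off $\Upsilon$ we have $\nabla\lambda_k=\tr(\Pi_k\nabla V)$, so the forces are locally bounded. A trajectory that ends or starts at $z^\flat$ therefore satisfies $|X|\le Ct^2$ and $|p-p^\flat|\le C|t|$. By \eqref{cone2}, all the matrices $p\cdot\nabla\Pi_k$ are bounded along it. In particular the rates \eqref{avrate} are bounded along $z_\ell$, and the averaged process is well defined. Moreover, there is $\varsigma_1>0$ such that \eqref{cone1} holds in the whole tube
\begin{equation}\label{tube}
|x-q^{\rm in}(t)|\le\varsigma_1|t|,\qquad t_0\le t<0.
\end{equation}

\subsection{The trajectories}

\begin{lemma}\label{lem:traj}
There is a unique continuous curve $z_k$ with $z_k(0)=z^\flat$ that is a trajectory of $h_k$ for small $t>0$. Let $t_n\to0^+$, and consider trajectories of $h_k$ with $|X(t_n)|\le\varsigma t_n$ and $p(t_n)\to p^\flat$. For large $n$ they avoid $\Upsilon$ on $[t_n,T]$, and they converge uniformly to $z_k$.
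\end{lemma}

\begin{proof}
As long as such a trajectory stays in the cone of Lemma~\ref{lem:cone}, it satisfies
\begin{equation}\label{ballistic}
|p(t)-p^\flat|\le|p(t_n)-p^\flat|+Ct,\qquad|X(t)|\le|X(t_n)|+|p(t_n)-p^\flat|\,t+Ct^2.
\end{equation}
After decreasing $\tau$, it therefore stays in the cone up to time $\tau$. By Ascoli's theorem, a subsequence converges to a trajectory issued from $z^\flat$.

Any trajectory issued from $z^\flat$ satisfies
$$X(t)=-\int_0^t(t-s)\,\nabla\lambda_k\big(q^\flat+sp^\flat+X(s)\big)\,ds.$$
For two of them, \eqref{cone1} gives $\sup|X_1-X_2|/t^2\le C\tau\sup|X_1-X_2|/t^2$ on $(0,\tau]$. They coincide if $\tau$ is small, so the whole sequence converges. On $[\tau,T]$ we use the continuity of the flow off $\Upsilon$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\zeta$ lie in a bounded set, and let $(q^\eps,p^\eps)$ be the trajectory of $h_j$ issued from $z_0+\sqrt\eps\,\zeta$ at time $t_0$. On $[t_0,-R\sqrt\eps]$ it stays in the tube \eqref{tube}, and
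$$|q^\eps-q^{\rm in}|\le C\sqrt\eps,\qquad|p^\eps-p^{\rm in}|\le C\sqrt\eps\,|\ln\eps|.$$
Moreover, $\big(q^\eps(-R\sqrt\eps)-q^\flat\big)/\sqrt\eps$ tends to $B\zeta-Rp^\flat$.
\end{lemma}

\begin{proof}
Write $\zeta=(\zeta_1,\zeta_2)$ and $Y^\eps=(q^\eps-q^{\rm in})/\sqrt\eps$. Inside the tube,
$$Y^\eps(t)=\zeta_1+(t-t_0)\zeta_2-\int_{t_0}^t(t-s)M^\eps(s)Y^\eps(s)\,ds,\qquad M^\eps=\int_0^1\Hess\lambda_j\big(q^{\rm in}+\theta\sqrt\eps\,Y^\eps\big)\,d\theta.$$
Since $|M^\eps(s)|\le C/|s|$ and $t-s\le|s|$, Gr\"onwall's lemma gives $|Y^\eps|\le C$. For large $R$ the trajectory thus cannot leave the tube before time $-R\sqrt\eps$. Integration of $\ddot Y^\eps=-M^\eps Y^\eps$ gives the bound on the momentum. Finally $|M^\eps-M|\le C\sqrt\eps/s^2$, and Gr\"onwall's lemma gives $|Y^\eps-Y|\le C\sqrt\eps\,|\ln\eps|$.
\end{proof}

\subsection{The profile}

Let $u$ solve
\begin{equation}\label{profile}
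i\partial_tu=-\tfrac12\Delta u+\tfrac12\,M(t)y\cdot y\;u,\qquad u(t_0)=\varphi.
\end{equation}
As in \cite{Hag,FGH}, we remove the singularity at $t=0$ by a quadratic phase.

\begin{lemma}\label{lem:profile}
The function $\tilde u(t)=\e^{\frac i2K(t)y\cdot y}u(t)$ has a limit $\tilde u(0)$ in $\mathcal S(\R^d)$ as $t\to0^-$, and $\nu=|\tilde u(0)|^2dy$.
\end{lemma}

\begin{proof}
We have $i\partial_t\tilde u=\frac12|D_y-Ky|^2\tilde u$, and the classical system of this quadratic Hamiltonian is \eqref{jacobi}. Conjugation by the propagator therefore transforms $(y,D_y)$ by the fundamental matrix of \eqref{jacobi}, see \cite{CR}. This matrix is bounded, so $\tilde u$ is bounded in $\mathcal S$. By the equation, each seminorm of $\partial_t\tilde u$ is $O(1+\ln^2|t|)$, and the limit exists. For bounded continuous $f$, the same covariance gives
$$\int f\,|\tilde u(t)|^2dy=\int f(Y(t))\,W_\varphi(\zeta)\,d\zeta.$$
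We let $t\to0$.
\end{proof}

\subsection{The transition probabilities}

\begin{lemma}\label{lem:T}
The evolution $\mathcal E(s,s')$ of \eqref{lindblad} is a contraction in the Hilbert--Schmidt norm. The limit \eqref{def:T} exists, and the error is at most $C/R$ when $y$ is regular and lies in a bounded set.
\end{lemma}

\begin{proof}
Solutions satisfy
\begin{equation}\label{purity}
\partial_s\|\varrho\|_{\rm HS}^2=-2\kappa\Big\|\varrho-\sum_l\pi_l\varrho\pi_l\Big\|^2_{\rm HS}.
\end{equation}
The generator and its adjoint annihilate each $\pi_l$. Hence the derivatives of $\tr\big(\pi_k(s)\,\mathcal E(s,s')\pi_j(s')\big)$ with respect to $s$ and $s'$ are bounded by $C\|\partial_s\pi_k\|$ and $C\|\partial_{s'}\pi_j\|$. Since $\pi_l(y+sp^\flat)=\pi_l(\pm p^\flat+y/|s|)$, we have $\|\partial_s\pi_l\|\le C/s^2$ for large $|s|$.
\end{proof}

\section{Transport outside the gap region}\label{sec:adiab}

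\subsection{The wave packet}

Let $\vec e(t)$ be the real unit eigenvector for $\lambda_j(q^{\rm in}(t))$ that continues $\vec e_0$, and let
$$S(t)=\int_{t_0}^t\Big(\tfrac12|p^{\rm in}|^2-\lambda_j(q^{\rm in})\Big)ds.$$
The derivative $\partial_t\vec e=(p^{\rm in}\cdot\nabla\Pi_j)\vec e$ is bounded and orthogonal to $\vec e$. So $\vec e$ has a limit $\vec e(0)$, which spans the range of $\pi_j(-p^\flat)$. The following adiabatic estimate remains effective down to the scale $\sqrt\eps$.

\begin{proposition}\label{prop:in}
For $t_0\le t\le-\sqrt\eps$,
$$\big\|\psi^\eps(t)-\e^{\frac i\eps S(t)}\,\vec e(t)\,\WP_{z^{\rm in}(t)}u(t)\big\|_{L^2}\le C\,\frac{\sqrt\eps}{|t|}.$$
\end{proposition}

\begin{proof}
Write $q=q^{\rm in}(t)$, $x=q+\sqrt\eps\,y$ and $\psi^\eps=\e^{iS/\eps}\WP_{z^{\rm in}}\phi$. Then $i\partial_t\phi=H^\eps\phi$, with
$$H^\eps=-\tfrac12\Delta_y+\eps^{-1}\big(V(x)-\lambda_j(q)-\sqrt\eps\,\nabla\lambda_j(q)\cdot y\big).$$
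We compare $\phi$ with $(G+\eps\vec f\,)u$, where
$$G(t,y)=\chi\Big(\frac{\sqrt\eps\,y}{\varsigma_1|t|}\Big)\Pi_j(x)\,\vec e(t),\qquad\vec f(t)=i\big(V(q)-\lambda_j(q)\big)^{-1}\partial_t\vec e,$$
and the inverse is taken on the orthogonal complement of $\vec e$. We have $G(t,0)=\vec e(t)$. By \eqref{cone1},
$$|\nabla_yG|\le C\frac{\sqrt\eps}{|t|},\quad|\Delta_yG|\le C\frac\eps{t^2},\quad|\partial_tG-\partial_t\vec e\,|\le C\frac{\sqrt\eps\,|y|}{t^2},\quad|\vec f\,|\le\frac C{|t|},\quad|\partial_t\vec f\,|\le\frac C{|t|^3}.$$
Since $V(x)G=\lambda_j(x)G$, Taylor's formula and \eqref{profile} give
$$(i\partial_t-H^\eps)(Gu)=i(\partial_tG)u+\nabla G\cdot\nabla u+\tfrac12(\Delta G)u+O\big(\sqrt\eps\,t^{-2}|y|^3|u|\big).$$
For the corrector we find
\begin{align*}
(i\partial_t-H^\eps)(\eps\vec fu)={}&-i(\partial_t\vec e\,)u+i\eps(\partial_t\vec f\,)u+\tfrac\eps2(My\cdot y)\vec fu\\
&-\big(V(x)-V(q)-\sqrt\eps\,\nabla\lambda_j(q)\cdot y\big)\vec fu.
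\end{align*}
The first terms on the two right-hand sides cancel up to $i(\partial_tG-\partial_t\vec e\,)u$. For $|t|\ge\sqrt\eps$, the sum of the two expressions is thus bounded pointwise by
$$C\sqrt\eps\,t^{-2}\big(\langle y\rangle^3|u|+|t|\,|\nabla u|\big).$$
By Lemma~\ref{lem:profile}, $\|\langle y\rangle^3u\|\le C$ and $\|\nabla u\|\le C(1+|\ln|t||)$. The residual therefore has norm at most $C\sqrt\eps/t^2$. We also have $\|(G+\eps\vec f-\vec e\,)u\|\le C\sqrt\eps/|t|$. Duhamel's formula concludes the proof.
\end{proof}

At a fixed distance from $\Upsilon$ we use the usual transport of observables, see \cite{GMMP}. Let $f(t)\in C_0^\infty(\R^{2d})$ be transported by the flow of $h_k$ on a compact time interval, with support off $\Upsilon$. Then every normalized solution of \eqref{system} satisfies
\begin{equation}\label{egorov}
\big\langle\op(f(t)\Pi_k)\psi^\eps(t),\psi^\eps(t)\big\rangle=\big\langle\op(f(t')\Pi_k)\psi^\eps(t'),\psi^\eps(t')\big\rangle+O(\eps).
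\end{equation}
Indeed, the Heisenberg derivative of $\op(f\Pi_k)$ has principal symbol
$$(\partial_t+\xi\cdot\nabla_x)(f\Pi_k)-\tfrac12\nabla_\xi f\cdot(\nabla V\,\Pi_k+\Pi_k\nabla V).$$
Its diagonal blocks vanish, so it equals $-i[V,f_1]$ with $f_1$ smooth and compactly supported. The corrector $\eps\,\op(f_1)$ removes it.

\subsection{The algorithm}

\begin{lemma}\label{lem:nohop}
Consider a trajectory of $h_\ell$ that avoids $\Upsilon$ on $[t_1,t_2]$, and let $\Var=\Var[t_1,t_2]$. Start the algorithm on this trajectory at time $t_1$, with active level $\ell$. Statements (1) and (2) hold up to the first attempted hop, whatever the collapse times.
\begin{enumerate}
\item Between collapses, each $\sqrt{\rho_k}$ and each $\sqrt{1-\rho_k}$ varies by at most $\Var$. The probability of an attempt is at most $4\Var/\sqrt{\rho_\ell(t_1)}$.
\item Suppose that $t_2-t_1$ is bounded and that the trajectory stays in a fixed compact set off $\Upsilon$. Then these variations are $O(\eps)$. If $\rho_\ell(t_1)\ge\frac12$, the probability of an attempt is at most $4\Var\sqrt{1-\rho_\ell(t_1)}+O(\eps)$.
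\item Suppose moreover that the trajectory and $\rho(t_1)$ converge as $\eps\to0$, with $\lim\rho_\ell(t_1)>0$. In the absence of events, the time integrals of $[J_{\ell k}]_+/\rho_\ell$ converge to those of \eqref{avrate}.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $i\eps\partial_t(\Pi_kc)=V\Pi_kc+i\eps(p\cdot\nabla\Pi_k)c$, and the same equation for ${\rm Id}-\Pi_k$, give the first claim. The total rate of attempts is at most
\begin{equation}\label{totalrate}
2\sqrt{(1-\rho_\ell)/\rho_\ell}\;\sum_k\|p\cdot\nabla\Pi_k\|.
\end{equation}
A collapse sets $\rho_\ell=1$, so $\sqrt{\rho_\ell}\ge\sqrt{\rho_\ell(t_1)}-\Var$ at all times. This proves (1) when $2\Var\le\sqrt{\rho_\ell(t_1)}$. Otherwise the bound exceeds $1$.

For (2), let $\phi_k=\int_{t_1}^t\lambda_k(q)\,ds$ and $b_k=\e^{i\phi_k/\eps}c_k$. Since $d_{kk}=0$,
$$\dot b_k=-\sum_{l\ne k}(p\cdot d_{kl})\,\e^{i(\phi_k-\phi_l)/\eps}\,b_l.$$
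One integration by parts shows that $b_k$ is constant up to $O(\eps)$. We apply this from the last collapse, or from $t_1$ if there is none, and use \eqref{totalrate}.

For (3), the same estimate gives, with a constant phase $\theta_\eps$,
$$\frac{[J_{\ell k}]_+}{\rho_\ell}=2\sqrt{\frac{\rho_k(t_1)}{\rho_\ell(t_1)}}\;\Big[(p\cdot d_{\ell k})\cos\Big(\theta_\eps+\frac{\phi_\ell-\phi_k}\eps\Big)\Big]_++O(\eps).$$
The derivative of $\phi_\ell-\phi_k$ is bounded away from zero, and its second derivative is bounded. Hence the positive and negative parts of the cosine both converge weakly to their mean $1/\pi$, whatever $\theta_\eps$. We conclude with the identity $[fg]_+=f_+g_++f_-g_-$.
\end{proof}

\begin{lemma}\label{lem:inout}
Let $C_0>0$. There is $C$ with the following properties.
\begin{enumerate}
\item If $|\zeta|\le C_0$, then with probability at least $1-C/R$ no hop is attempted on $[t_0,-R\sqrt\eps]$. In that case $1-\rho_j(-R\sqrt\eps)\le C/R^2$.
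\item Suppose that a trajectory of $h_k$ satisfies $|X|\le C_0\sqrt\eps$ and $|p-p^\flat|\le2\eps^{1/3}$ at time $R\sqrt\eps$. Then it converges to $z_k$, and $\Var[R\sqrt\eps,\delta]\le C\delta$ for $1/R\le\delta\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We insert Lemma~\ref{lem:sample} in case (1), and \eqref{ballistic} in case (2), into \eqref{cone2}. For $R\sqrt\eps\le|t|\le\tau$ we get
$$\sum_k\|p\cdot\nabla\Pi_k\|\le C\Big(1+\frac{\sqrt\eps}{t^2}+\frac{\eps^{1/3}}{|t|}\Big).$$
Together with Lemma~\ref{lem:traj}, this proves (2). It also gives $\Var[-1/R,-R\sqrt\eps]\le C/R$ in case (1). We then apply Lemma~\ref{lem:nohop}(2) on $[t_0,-1/R]$ and Lemma~\ref{lem:nohop}(1) on the remaining interval.
\end{proof}

\section{Crossing the gap region}\label{sec:gap}

\subsection{Reduction to a model system}

We use the time $s=t/\sqrt\eps\in[-R,R]$. Let $U_y(s,s')$ be the propagator of
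\begin{equation}\label{model}
i\partial_sc=L(y+sp^\flat)\,c.
\end{equation}
It commutes with $V^\flat$.

\begin{lemma}\label{lem:model}
Assume that $y^\eps(s)\to y+sp^\flat$ uniformly, and let $U^\eps$ be the propagator of $i\partial_sc=\eps^{-1/2}V(q^\flat+\sqrt\eps\,y^\eps(s))\,c$. Then, uniformly in $s$ and $s'$,
$$\e^{isV^\flat/\sqrt\eps}\;U^\eps(s,s')\;\e^{-is'V^\flat/\sqrt\eps}\longrightarrow U_y(s,s').$$
\end{lemma}

\begin{proof}
The left-hand side is the propagator generated by
$$\e^{isV^\flat/\sqrt\eps}\,\big(dV(q^\flat)(y+sp^\flat)\big)\,\e^{-isV^\flat/\sqrt\eps}+o(1).$$
This generator is bounded, and it converges weakly to $L(y+sp^\flat)$ by the Riemann--Lebesgue lemma. The propagators are thus equicontinuous, and every limit point solves \eqref{model}.
\end{proof}

\subsection{The outgoing wave function}

Define the phase space cut-off
$$f_R(x,\xi)=\chi\big(R^{3/2}(x-q^\flat-p^\flat/R)\big)\,\chi\big(R^{1/2}(\xi-p^\flat)\big).$$

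\begin{proposition}\label{prop:qgap}
For every $k$,
$$\lim_{R\to\infty}\limsup_{\eps\to0}\Big|\big\langle\op(f_R\Pi_k)\psi^\eps(1/R),\psi^\eps(1/R)\big\rangle-m_k\Big|=0.$$
\end{proposition}

\begin{proof}
Let $\tilde\psi$ be the solution of the Schr\"odinger equation that equals the wave packet of Proposition~\ref{prop:in} at time $-R\sqrt\eps$. Then $\|\psi^\eps-\tilde\psi\|\le C/R$ at all times, so it suffices to study $\tilde\psi$. We set
$$F_k(t,x)=\chi\Big(\frac X{\varsigma t}\Big)\Pi_k(x),\qquad n_k(t)=\big\langle F_k(t)\tilde\psi(t),\tilde\psi(t)\big\rangle.$$

\smallskip\noindent\textbf{Step one: the gap region.} Write $\tilde\psi(t)=\e^{it|p^\flat|^2/(2\eps)}\,\WP_{(q^\flat+tp^\flat,p^\flat)}\Phi(s)$. Then
\begin{equation}\label{inner}
i\partial_s\Phi=-\frac{\sqrt\eps}2\Delta_y\Phi+\eps^{-1/2}V\big(q^\flat+\sqrt\eps\,(y+sp^\flat)\big)\Phi.
\end{equation}
Up to a constant phase, $\Phi(-R)=\vec e(-R\sqrt\eps)\,g^\eps$, where
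$$g^\eps(y)=\e^{i\xi_\eps\cdot y}\,u(-R\sqrt\eps,y-y_\eps),\qquad|\xi_\eps|\le CR,\quad|y_\eps|\le CR^2\sqrt\eps.$$
By Lemma~\ref{lem:profile}, $|g^\eps|^2$ converges in $L^1$ to the density of $\nu$, and
\begin{equation}\label{geps}
\|\langle y\rangle^2\partial^\alpha g^\eps\|\le C|\ln\eps|^{|\alpha|},\qquad|\alpha|\le2.
\end{equation}
Let $U^\eps_y$ be the propagator of \eqref{inner} without the Laplacian. It is a unitary matrix for each $y$. Differentiation of its equation gives $\|\partial_y^\alpha U^\eps_y\|\le C_R\langle y\rangle^{|\alpha|}$ for $|\alpha|\le2$. By Duhamel's formula,
$$\|\Phi(R)-U_y^\eps(R,-R)\Phi(-R)\|\le C_R\sqrt\eps\,|\ln\eps|^2.$$
Recall that $\vec e(0)$ is an eigenvector of $V^\flat$ and that $\pi_k$ commutes with $V^\flat$. Lemmas \ref{lem:cone} and \ref{lem:model} and dominated convergence give
$$\lim_{\eps\to0}n_k(R\sqrt\eps)=\int\chi\Big(\frac y{\varsigma R}\Big)\,\big|\pi_k(y+Rp^\flat)\,U_y(R,-R)\,\vec e(0)\big|^2\,d\nu(y).$$
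Since $\pi_j(y-Rp^\flat)\to\pi_j(-p^\flat)$, the right-hand side tends to $m_k$ as $R\to\infty$.

\smallskip\noindent\textbf{Step two: leaving the gap region.} Let $\mu_1=\|X\tilde\psi\|$ and $\mu_2=\|(\eps D-p^\flat)\tilde\psi\|$. Commuting $X$ and $\eps D$ with the equation gives $\dot\mu_1\le\mu_2$ and $\dot\mu_2\le C(1+\mu_1)$. At time $-R\sqrt\eps$, \eqref{geps} gives $\mu_1\le C\sqrt\eps$ and $\mu_2\le C\sqrt\eps\,|\ln\eps|$. Hence, for $R\sqrt\eps\le t\le1/R$,
\begin{equation}\label{moments}
\mu_2\le C\big(\sqrt\eps\,|\ln\eps|+t\big),\qquad\mu_1\le C\big(\sqrt\eps+t\sqrt\eps\,|\ln\eps|+t^2\big).
\end{equation}
The matrix $F_k$ commutes with $V$, so
$$\dot n_k=\big\langle\big((\partial_t+p^\flat\cdot\nabla)F_k\big)\tilde\psi,\tilde\psi\big\rangle+{\rm Re}\,\big\langle\nabla F_k\cdot(\eps D-p^\flat)\tilde\psi,\tilde\psi\big\rangle.$$
Since $(\partial_t+p^\flat\cdot\nabla)X=0$, Lemma~\ref{lem:cone} gives
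$$\|(\partial_t+p^\flat\cdot\nabla)F_k\|\le C(1+|X|/t^2),\qquad\|\nabla F_k\|\le C/t.$$
Therefore $|\dot n_k|\le C(1+\mu_1/t^2+\mu_2/t)$, and \eqref{moments} yields
$$|n_k(1/R)-n_k(R\sqrt\eps)|\le C/R+o(1).$$
At time $1/R$, the symbolic calculus gives
$$\op(f_R\Pi_k)=F_k\;\chi(R^{3/2}X)\;\chi\big(R^{1/2}(\eps D-p^\flat)\big)+o(1).$$
By \eqref{moments}, each of the two cut-offs changes $\tilde\psi(1/R)$ by at most $CR^{-1/2}$. The proposition follows.
\end{proof}

\subsection{The outgoing state of the algorithm}

\begin{proposition}\label{prop:agap}
Assume that $\sqrt\eps\,\gamma_\eps\to\kappa\in[0,\infty]$, and let $y$ be regular with $|y|\le C_0$. Suppose that the state of the algorithm at time $-R\sqrt\eps$ satisfies
\begin{equation}\label{entry}
\ell=j,\qquad1-\rho_j\le C_0/R^2,\qquad|p-p^\flat|\le\eps^{1/3},\qquad(q-q^\flat)/\sqrt\eps\to y-Rp^\flat.
\end{equation}
Then the following statements hold at time $R\sqrt\eps$, with $C$ depending on $y$ only through $C_0$.
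\begin{enumerate}
\item With probability $1-o(1)$, the trajectory has not been discarded, no hop has been frustrated since time $-R\sqrt\eps$, $|X|\le C\sqrt\eps$, and $|p-p^\flat|\le2\eps^{1/3}$.
\item We have $|\PP(\ell=k)-\cT^\kappa_k(y)|\le C/R+o(1)$.
\item For each $\delta>0$, we have $\E\min(1,\delta\rho_\ell^{-1/2})\le C\delta+o(1)$.
\item If $\kappa=0$, then $|\rho_k-\cT^0_k(y)|\le C/R$ for all $k$, with probability $1-o(1)$.
\end{enumerate}
\end{proposition}

The sequence of initial states is arbitrary. By compactness, the conclusions are therefore uniform over such states, and over $y$ in a compact set of regular points. We may thus apply them to random states through the Markov property.

\begin{proof}
Assume first that $\kappa<\infty$. The \emph{model process} $(\ell,c)$ is defined along the fixed line $y+sp^\flat$. Its vector $c$ solves \eqref{model} and is collapsed at the rate $\kappa$. Its hops occur at the rates $[J_{\ell k}]_+/\rho_\ell$, where now
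\begin{equation}\label{modelrates}
\rho_k=|\pi_kc|^2,\qquad J_{\ell k}=2\,{\rm Re}\,\langle\pi_\ell(\partial_s\pi_k)c,c\rangle,
\end{equation}
and all of them are accepted.

We say that states of the algorithm converge to the state $(\ell,c)$ at time $s$ if their rescaled times $s^\eps$ tend to $s$, their active level is $\ell$, and
$$(q^\eps-q^\flat)/\sqrt\eps\to y+sp^\flat,\qquad p^\eps\to p^\flat,\qquad\e^{is^\eps V^\flat/\sqrt\eps}c^\eps\to c.$$
Let us check the hypotheses of Lemma~\ref{lem:coupling}.

The forces are bounded and the line lies in $\Omega$. By Lemmas \ref{lem:cone} and \ref{lem:model}, transport therefore avoids $\Upsilon$ and preserves convergence. Next, $\Pi_k\to\pi_k$ and $\sqrt\eps\,p\cdot\nabla\Pi_k\to\partial_s\pi_k$, and these limits commute with $V^\flat$. By \eqref{flux}, the rates measured in the time $s$ converge, and collapses preserve convergence.

Finally, consider a hop whose limiting rate is positive. Then $\pi_\ell\,\partial_s\pi_k\ne0$. So $\ell$ and $k$ belong to the same block, which gives $\lambda_\ell-\lambda_k=O(\sqrt\eps)$. Also $|p\cdot n|=|p\cdot d_{\ell k}|/|d_{\ell k}|$ has a positive limit. The hop is thus accepted, and it changes the momentum by
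\begin{equation}\label{kick}
|\Delta p|=\big|\sqrt{\mathcal D}-|p\cdot n|\big|\le\frac{2|\lambda_\ell-\lambda_k|}{|p\cdot n|}=O(\sqrt\eps).
\end{equation}

It suffices to argue along subsequences, so we may assume that the initial states converge to some $(j,c_*)$. Start the model process from $c_*$, with $\ell$ distributed according to $\rho$. The process started from $(j,c_*)$ is obtained from this one by conditioning on an event of probability at least $1-C_0/R^2$. By Lemma~\ref{lem:bell}, it is almost surely not discarded. Lemma~\ref{lem:coupling} now shows that the algorithm converges to it, event by event. With \eqref{kick}, this proves (1).

We have $\|c_*c_*^*-\pi_j\|\le C/R$. So Lemmas \ref{lem:bell} and \ref{lem:T} give (2). They also give (4), since $c$ is deterministic when $\kappa=0$. Before conditioning, Lemma~\ref{lem:bell} gives
$$\E\,\rho_\ell^{-1/2}=\E\sum_k\sqrt{\rho_k}\le\sqrt N.$$
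Conditioning at most doubles this bound, which proves (3).

Now let $\kappa=\infty$ and put $h=(\sqrt\eps\,\gamma_\eps)^{-1/2}$, so that $h\to0$. With probability $1-o(1)$, every subinterval of $[-R,R]$ of length $h$ contains a collapse. Along the trajectory without hops, $\sum_k\|\partial_s\Pi_k\|$ is bounded by a constant depending on $y$ and $R$. By Lemma~\ref{lem:nohop}(1), an attempt before the first collapse has probability $O(h)$, and afterwards $\sqrt{1-\rho_j}=O(h)$. By \eqref{totalrate}, the probability of any attempt is $O(h)$. Hence $\ell=j$ with probability $1-o(1)$ and $\rho_j\to1$ in probability. This gives (1), (2) and (3).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:quantum}}

Fix $t\in(0,T]$. Along a subsequence, $\psi^\eps(t)$ has a Wigner measure $\mu$, see \cite{GMMP}. This is a nonnegative matrix-valued measure, with $\tr\mu(\R^{2d})\le1$, such that
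$$\langle\op(f)\psi^\eps(t),\psi^\eps(t)\rangle\to\int\tr(f\,d\mu)\qquad\text{for }f\in C_0^\infty.$$
Off $\Upsilon$, the measures $\tr(\Pi_k\mu)$ are nonnegative, and their sum is $\tr\mu$.

Transport $f_R$ by the flow of $h_k$ from time $1/R$ to time $t$. By Lemma~\ref{lem:traj}, the support avoids $\Upsilon$ for large $R$, and at time $t$ it shrinks to $z_k(t)$ as $R\to\infty$. Proposition~\ref{prop:qgap} and \eqref{egorov} show that $\tr(\Pi_k\mu)$ gives mass at least $m_k$ to the point $z_k(t)$. Since $\sum_km_k=1$, we obtain $\tr(\Pi_k\mu)=m_k\delta_{z_k(t)}$, whatever the subsequence.

It follows that the lower limit of the population of level $k$ is at least $m_k$. The populations add up to at most $1$, so they converge. \qed

\subsection{Proof of Theorem~\ref{theo:algo} and of Corollary~\ref{cor:main}}

By Lemmas \ref{lem:sample} and \ref{lem:inout}(1), the conditions \eqref{entry} hold with $y=B\zeta$, with probability at least $1-C/R$. Proposition~\ref{prop:agap} then describes the state at time $R\sqrt\eps$. Combining its parts (1) and (3) with Lemmas \ref{lem:inout}(2) and \ref{lem:nohop}(1), we get
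\begin{equation}\label{quiet}
\PP\big(\text{a hop is attempted during }[R\sqrt\eps,\delta]\big)\le C\delta+o(1),\qquad1/R\le\delta\le T.
\end{equation}

\smallskip\noindent\textbf{The case $\gamma=\infty$.} Take $\delta=1/R$. With probability $1-o(1)$, a collapse occurs during $[\delta/2,\delta]$. By Lemma~\ref{lem:nohop}(2), an attempt between this collapse and time $T$ then has probability $o(1)$. In the absence of attempts, the trajectory converges to $z_\ell$. By Proposition~\ref{prop:agap}(2),
$$\limsup_{\eps\to0}\Big|\E^\eps_\zeta\big[a_{\ell(t)}(z(t))\big]-\sum_k\cT^\kappa_k(y)\,a_k(z_k(t))\Big|\le\frac CR.$$
We let $R\to\infty$.

\smallskip\noindent\textbf{The case $\gamma<\infty$.} Now $\kappa=0$. Fix $\delta\in(0,t)$ and let $R\ge1/\delta$. With probability at least $\cT^0_k(y)-C\delta-o(1)$, the active level at time $R\sqrt\eps$ is $k$ and there is neither an attempt nor a collapse during $[R\sqrt\eps,\delta]$. On this event we use Proposition~\ref{prop:agap}(4), then Lemma~\ref{lem:nohop}(1) up to time $1/R$, and Lemma~\ref{lem:nohop}(2) afterwards. This gives
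$$z(\delta)=z_k(\delta)+o(1),\qquad|\rho(\delta)-\cT^0(y)|\le C/R+o(1).$$

On $[\delta,t]$ we apply Lemma~\ref{lem:coupling} with the averaged process as the limit. Convergence of states now means convergence of the time and of $(z,\ell,\rho)$; the phases of $c$ are unrestricted. Parts (2) and (3) of Lemma~\ref{lem:nohop} give the convergence of the flows and of the integrated rates. Collapses preserve convergence. So do attempts with positive limiting rate and $\mathcal D\ne0$, because the hopping rule is continuous there.

For $\cT^0_k(y)>0$, let $E_k$ be the expectation of $a_{\ell(t)}(z(t))$ for the averaged process started at time $\delta$ from $(z_k(\delta),k,\cT^0(y))$. Since $a\ge0$, the lemma shows that the corresponding expectations for the algorithm have lower limit at least $E_k$, along any sequence of states converging to this one. Letting $R\to\infty$, we obtain
$$\liminf_{\eps\to0}\E^\eps_\zeta\big[a_{\ell(t)}(z(t))\big]\ge\sum_k\cT^0_k(y)E_k-C\delta.$$
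The averaged process has an event before time $\delta$ with probability at most $C\delta$. So the right-hand side tends to $\overline\E_y[a_{\ell(t)}(z(t))]$ as $\delta\to0$. This is the lower bound in (2). The upper bound follows by applying it to $1-a$.

\smallskip\noindent\textbf{The corollary.} Since $B$ is surjective, $B\zeta$ is regular for almost every $\zeta$. As $W_\varphi\in L^1$, part (1) and dominated convergence give, when $\gamma=\infty$,
\begin{equation}\label{limA}
\lim_{\eps\to0}\cA(t,a)=\sum_k\Big(\int\cT^\kappa_k\,d\nu\Big)\,a_k(z_k(t)).
\end{equation}
For $\kappa=0$ this is the limit in Theorem~\ref{theo:quantum}. \qed

\subsection{Proof of Theorem~\ref{theo:sharp}}

Let $\theta$ be the polar angle of $w$. Then
\begin{equation}\label{nac}
d_{+-}=\pm\tfrac12\nabla\theta=\pm\frac{{}^tdw\;w^\perp}{2|w|^2}.
\end{equation}
Along $z_+$ we have $\dot w(0^+)=r\omega$ and $\ddot w(0^+)=d^2w(p^\flat,p^\flat)-dw(\nabla v+{}^tdw\,\omega)$. Hence $\dot\theta=w^\perp\cdot\dot w/|w|^2$ tends to $\vartheta$.

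\subsubsection{Too few collapses}
Consider the averaged process on a short interval $[0,t]$, for a regular $y$. The probability of at least one attempt is at most $Ct\sqrt{\cT^0_+\cT^0_-}\le Ct$, uniformly in $y$. By \eqref{avrate} and \eqref{nac}, the probability that the process starts on the upper level and makes an attempt is
$$t\,\frac{|\vartheta|}\pi\sqrt{\cT^0_+(y)\cT^0_-(y)}+o(t).$$
Collapses affect this quantity only at order $t^2$. Such a hop goes downwards, so it is accepted.

Along $z_-$, at a time $t'\le t$, we have $|p\cdot d_{-+}|\le C$ and $|d_{-+}|\ge1/(Ct')$, because $dw$ has rank two. Thus $(p\cdot n)^2\le Ct'^2$, while the gap is at least $t'/C$. For small $t$, every attempt made from $z_-$ therefore has $\mathcal D<0$ and is frustrated.

A downward hop at time $t_1$ changes $p$ by at most $\sqrt{2(\lambda_+-\lambda_-)}\le C\sqrt{t_1}$. Between the first and the second attempt we thus have $|p-p^\flat|\le C\sqrt{t'}$ and $|X|\le Ct'^{3/2}$. The trajectory stays in the cone of Lemma~\ref{lem:cone}, and \eqref{cone2} bounds the rate by $C_y/\sqrt{t'}$. So two attempts occur with probability $O(t^{3/2})$. The process can be discarded only if there are at least two attempts. Consequently
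$$\overline\PP_y(\ell(t)=+)=\cT^0_+(y)-t\,\frac{|\vartheta|}\pi\sqrt{\cT^0_+(y)\cT^0_-(y)}+o(t),\qquad\overline\PP_y(\text{discarded by time }t)=o(t).$$
Both remainders are bounded by $Ct$ uniformly in $y$. We apply Theorem~\ref{theo:algo}(2) and integrate against $W_\varphi$. Dominated convergence gives (1).

\subsubsection{Too many collapses}
By \eqref{LZ}, the probability of staying on the initial level satisfies $\cT^0_j\le\pi\eta^2$. We claim that, for $\kappa>0$,
\begin{equation}\label{linear}
\cT^\kappa_j\ge|\eta|/C\qquad\text{when $|\eta|$ is small},
\end{equation}
where $C$ depends on $\kappa$. This is obvious for $\kappa=\infty$, so let $\kappa$ be finite.

There is $s_*$ such that $L(y+sp^\flat)$ is a scalar plus $A(\tilde w(s))$, with
\begin{equation}\label{line}
\tilde w(s)=r(s-s_*)\,\omega+\sqrt r\,\eta\,\omega^\perp.
\end{equation}
Let ${\bf b}\in\R^3$ be the Bloch vector of $\varrho$, so that the eigenvalues of $\varrho$ are $\frac12(1\pm|{\bf b}|)$. Let ${\bf w}=(\tilde w/|\tilde w|,0)$ be that of $\pi_+$. Then \eqref{purity} reads
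$$\partial_s|{\bf b}|^2=-2\kappa\,|{\bf b}\times{\bf w}|^2.$$
Parametrize the interval $|s-s_*|\le|\eta|/\sqrt r$ by $\sigma\in[-1,1]$. On this interval ${\bf b}$ varies by $O(|\eta|)$, while $\tilde w/|\tilde w|=(\sigma\omega\pm\omega^\perp)/\sqrt{1+\sigma^2}$ turns through a right angle. For a constant vector ${\bf b}_0$ we have $\int_{-1}^1|{\bf b}_0\times{\bf w}|^2d\sigma\ge|{\bf b}_0|^2/C$. So either $|{\bf b}|\le\frac12$ at the start of the interval, or $|{\bf b}|^2$ decreases there by at least $|\eta|/C$. Since $|{\bf b}|$ is nonincreasing, both eigenvalues of $\varrho(R)$ are at least $|\eta|/C$ for all large $R$. This proves \eqref{linear}.

The linear form $\eta\circ B$ is nonzero, and the symplectic group acts transitively on nonzero linear forms. Hence, for every $\delta>0$, there is a Gaussian profile for which $\eta$ has under $\nu$ the centred normal law of variance $\delta^2$. For small $\delta$,
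$$\int\cT_j^\kappa\,d\nu\ge\delta/C>\pi\delta^2\ge m_j.$$
With \eqref{limA}, this proves (2).

\subsubsection{Conclusion}
Sufficiency in (3) is Corollary~\ref{cor:main}. For a Gaussian profile we have $W_\varphi\ge0$, so $\cA(t,\cdot)$ is a nonnegative measure of mass at most $1$. By Theorem~\ref{theo:quantum}, consistency then forces $\cA(t,{\bf 1}_+)\to m_+$ for every $t\in(0,T]$. If one of the two conditions on $\gamma_\eps$ fails, a subsequence satisfies the hypothesis of (1) or of (2). Either case gives a contradiction. \qed

\subsection{Proof of Theorem~\ref{theo:second}}

Let $z^\sharp_\pm$ be the trajectories that leave the second crossing point. Take $t>t^\sharp$ so close to $t^\sharp$ that $z_-$ and $z^\sharp_\pm$ avoid $\Upsilon$ on $(t^\sharp,t]$ and that $z_-^\sharp(t)\ne z_-(t)$. Choose a test observable with $a_+=0$ and $0\le a_-\le1$, where $a_-$ equals $1$ near $z^\sharp_-(t)$ and vanishes near $z_-(t)$. It measures the part of the wave packet that changes level twice.

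\subsubsection{The quantum probability}
We use the main theorem of \cite{FGH}, with the transition coefficient normalized as in Section~5.2 of that paper. In our notation it states that, for $0<t_1<t^\sharp$,
$$\psi^\eps(t_1)=\e^{i\theta_\eps}\,\vec e_+\,\WP_{z_+(t_1)}u_+(t_1)+\psi^\eps_-+o(1)\quad\text{in }L^2.$$
Here $\theta_\eps\in\R$, the vector $\vec e_+$ is a real unit eigenvector of the upper level, and $\psi^\eps_-$ concentrates at $z_-(t_1)$ on the lower level. The profile $u_+$ solves the equation in \eqref{profile} on $(0,t^\sharp)$, and $\tilde u_+=\e^{\frac i2Ky\cdot y}u_+$ satisfies
$$\tilde u_+(0^+)=\e^{-\pi\eta^2/2}\,\tilde u(0).$$

By \eqref{egorov}, the evolution of $\psi_-^\eps$ stays concentrated on $z_-$, and it does not contribute to $\cQ(t,a)$. We apply Theorem~\ref{theo:quantum} to the first term, at the second crossing. With $\widehat l_i=l_i(y,D_y)$, the covariance used in Lemma~\ref{lem:profile} gives
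$$\lim_{\eps\to0}\cQ(t,a)=\Big\|\e^{-\pi\widehat l_2^{\,2}/2}\,\e^{-\pi\widehat l_1^{\,2}/2}\varphi\Big\|^2=\int W_\varphi\,\mathcal G\,d\zeta,$$
where $\mathcal G$ is the Weyl symbol of $\e^{-\pi\widehat l_1^{\,2}/2}\,\e^{-\pi\widehat l_2^{\,2}}\,\e^{-\pi\widehat l_1^{\,2}/2}$.

Choose linear symplectic coordinates in which $l_1=y_1$ and $l_2=\pm\beta\xi_1$. The two outer factors multiply the kernel of the middle one, at the points $y_1\pm x/2$, by $\e^{-\pi y_1^2}\e^{-\pi x^2/4}$. The factor $\e^{-\pi x^2/4}$ convolves the symbol in $\xi_1$ with the centred normal law of variance $\pi/2$. Therefore
\begin{equation}\label{symbol}
\mathcal G=\frac1{\sqrt{1+\pi^2\beta^2}}\exp\Big(-\pi l_1^2-\frac{\pi l_2^2}{1+\pi^2\beta^2}\Big)\le\frac1{\sqrt{1+\pi^2\beta^2}}<1.
\end{equation}

Let $\mathcal G^\eps(\zeta)=\E^\eps_\zeta[a_{\ell(t)}(z(t))]\in[0,1]$. The functions $\pi^{-d}\e^{-|\zeta-\zeta_0|^2}$ are Wigner functions of Gaussian profiles, and they span a dense subspace of $L^1(\R^{2d})$. If the theorem were false, $\mathcal G^\eps$ would thus converge to $\mathcal G$ weakly-$*$ in $L^\infty$. The forms $l_1$ and $l_2$ are independent, so for small $\sigma>0$ the set
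$$\mathcal U=\big\{|\zeta|<1,\ \ 0<|l_1(\zeta)|<R^{-4},\ \ \sigma<l_2(\zeta)<2\sigma\big\}$$
has positive measure. We shall prove that, for $R\ge C/\sigma$,
\begin{equation}\label{claim}
\liminf_{\eps\to0}\mathcal G^\eps(\zeta)\ge1-C(\sigma+R^{-1/2}),\qquad\zeta\in\mathcal U,
\end{equation}
with $C$ independent of $\sigma$. By Fatou's lemma, this contradicts \eqref{symbol} for small $\sigma$.

\subsubsection{The first passage of the algorithm}
Let $\zeta\in\mathcal U$ and $\eta=l_1(\zeta)$. We neglect events of probability $O(1/R)$. By Lemma~\ref{lem:inout}(1), no hop is attempted before time $-R\sqrt\eps$.

Consider the model process of Proposition~\ref{prop:agap}, with $\kappa=0$, along the line \eqref{line}. Let $I$ be the interval $|s-s_*|\le R|\eta|$, and let $\Pi_\omega=\frac12({\rm Id}+A(\omega))$. Outside $I$, the total variation of $\pi_\pm$ is $O(1/R)$. We have $\pi_-=\Pi_\omega+O(1/R)$ before $I$, and $\pi_+=\Pi_\omega+O(1/R)$ after $I$. Since $[L,\Pi_\omega]=O(\eta)$, the quantity $|({\rm Id}-\Pi_\omega)c|$ stays $O(1/R)$ on $[-R,R]$. Hence $1-\rho_+\le C/R^2$ after $I$.

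We now use Lemma~\ref{lem:bell}, together with Lemma~\ref{lem:nohop}(1), whose proof also applies to the model process. With probability $1-O(1/R)$, the active level is $-$ before $I$ and $+$ after $I$. The expected number of hops is bounded, so with probability $1-O(1/R)$ there are at most $R$ of them. The coupling used in Proposition~\ref{prop:agap} transfers these properties to the algorithm.

On $I$ the gap is at most $CR|\eta|\sqrt\eps$, and \eqref{nac} gives $|p\cdot n|\ge1/(CR)$. By \eqref{kick}, all the hops together change $p$ by at most $CR^3|\eta|\sqrt\eps\le C\sqrt\eps/R$.

Let $\bar z=(\bar q,\bar p)$ be the curve equal to $z^{\rm in}$ for negative times and to $z_+$ for positive times. The force along $\bar z$ is continuous at time $0$, with value $-\nabla v-{}^tdw\,\omega$. The force on the trajectory of the algorithm is $-\nabla v-\ell\;{}^tdw\,w/|w|$. The difference of the two forces is bounded on $I$, and outside $I$ it is at most $C|\eta|/|s-s_*|+o(1)$. Its integral over $s\in[-R,R]$ is thus at most $C/R$.

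Set $Y^\eps=(q-\bar q)/\sqrt\eps$ and $Z^\eps=\dot Y^\eps+KY^\eps$. We have shown that $\dot Y^\eps$ changes by $O(1/R)$ across $[-R\sqrt\eps,R\sqrt\eps]$. On this interval $\dot Y^\eps=O(|\ln\eps|)$, by Lemma~\ref{lem:sample}, so $Y^\eps$ changes by at most $C_R\sqrt\eps\,|\ln\eps|$. Moreover, $K(\pm R\sqrt\eps)=O(|\ln\eps|)$ and $K(R\sqrt\eps)-K(-R\sqrt\eps)\to0$. Hence $(Y^\eps,Z^\eps)$ changes by $O(1/R)$ across the gap region.

\subsubsection{The second passage of the algorithm}
On $[t_0,-R\sqrt\eps]$ and $[R\sqrt\eps,t^\sharp-R\sqrt\eps]$, in the absence of hops, $(Y^\eps,Z^\eps)$ solves \eqref{jacobi} with a source term in the second equation. As long as $Y^\eps$ is bounded, \eqref{cone1} bounds this term at time $t'$ by
$$C\sqrt\eps\,|Y^\eps|^2\big(t'^{-2}+(t^\sharp-t')^{-2}\big),$$
whose integral is $O(1/R)$. The coefficients of \eqref{jacobi} are integrable. A continuity argument therefore gives
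$$(Y^\eps,Z^\eps)=(Y,Z)+O(1/R)$$
on both intervals. In particular $|p-\bar p|\le C\sqrt\eps\,|\ln\eps|$. For $R\ge C/\sigma$, we also get $\sigma/2\le\eta^\sharp(Y^\eps)\le3\sigma$ at time $t^\sharp-R\sqrt\eps$.

As in Lemma~\ref{lem:inout}, $\Var$ is bounded on $[R\sqrt\eps,t^\sharp-R\sqrt\eps]$, and it is $O(1/R)$ on the parts within distance $1/R$ of $0$ and $t^\sharp$. By Lemma~\ref{lem:nohop}, with probability $1-O(1/R)$ there is no attempt on this interval and $1-\rho_+\le C/R^2$ throughout.

We can thus apply Proposition~\ref{prop:agap} at the second crossing, with $y$ in a compact set of regular points. By \eqref{LZ}, with probability at least $1-C(\sigma^2+1/R)$, the state at time $t^\sharp+R\sqrt\eps$ has $\ell=-$ and $1-\rho_-\le C(\sigma^2+1/R)$. By Lemmas \ref{lem:inout}(2) and \ref{lem:nohop}, a further attempt before time $t$ has probability at most $C(\sigma+R^{-1/2})$. Without such an attempt, the trajectory converges to $z^\sharp_-$. This proves \eqref{claim}, and the theorem. \qed

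\appendix

\section{Two lemmas on jump processes}

The processes of this paper are piecewise deterministic in the sense of \cite{Da}. A state, which includes the time, moves along a flow. There are finitely many kinds of events, each with a rate and a map acting on the state. A process is discarded when its flow ceases to be defined, when events accumulate, or at certain prescribed events.

\begin{lemma}\label{lem:coupling}
Let $\mathcal Z^\eps$ and $\mathcal Z$ be such processes on $[t_1,t_2]$, where the rates of $\mathcal Z$ are continuous along its flow. Suppose that a notion of convergence of states is given, with the following properties whenever $\sigma^\eps\to\sigma$.
\begin{enumerate}
\item If the flow from $\sigma$ is defined up to time $t$ and $t^\eps\to t$, then the flow from $\sigma^\eps$ is defined up to $t^\eps$ for small $\eps$. The states at these times converge, and so do the integrals of the rates up to these times.
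\item If an event has positive rate at $\sigma$ and does not cause $\mathcal Z$ to be discarded, then the states after this event converge.
\end{enumerate}
Assume that the initial states converge. Then the processes can be coupled so that the following holds almost surely on the event that $\mathcal Z$ is not discarded: for small $\eps$ they have the same sequence of events, and the times of these events, the states at these times and the final states converge.
\end{lemma}

\begin{proof}
Take independent exponential variables $\xi_{n,i}$ of mean one, the same for all the processes. The $n$-th event occurs as soon as, for some $i$, the integral of the rate of kind $i$ since the previous event reaches $\xi_{n,i}$. It is then of kind $i$.

Given the past, the integrated rates of $\mathcal Z$ are nondecreasing $C^1$ functions. By Sard's theorem, almost surely no $\xi_{n,i}$ is a critical value. Almost surely, too, the finite hitting times are distinct and differ from $t_2$. So the first threshold is crossed with positive slope, strictly before the others. If the states after the previous event converge, (1) shows that the next event of $\mathcal Z^\eps$ has the same kind for small $\eps$, and that its time and state converge. If $\mathcal Z$ has no further event before $t_2$, neither has $\mathcal Z^\eps$ for small $\eps$. By (2) the argument can be repeated. It ends after finitely many steps when $\mathcal Z$ is not discarded.
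\end{proof}

Without collapses, the next lemma is the equivariance of Bell's process, proved by Georgii and Tumulka \cite{GT}. It is also the property for which Tully designed his rates. We include a proof for moving projectors and with collapses.

\begin{lemma}\label{lem:bell}
Start the model process \eqref{modelrates} at $s=-R$ from a unit vector $c$, with $\ell$ distributed according to $\rho(-R)$. Almost surely it is not discarded, and
$$\PP\big(\ell(s)=k\,\big|\,c(s)\big)=\rho_k(s).$$
The matrix $\varrho(s)=\E[c(s)c(s)^*]$ solves \eqref{lindblad}. The expected number of hops is at most $C\int\sum_k\|\partial_s\pi_k\|\,ds$.
\end{lemma}

\begin{proof}
Assume first that $\kappa=0$, so that $c$ is deterministic. Let $g_{lk}=[J_{lk}]_+/\rho_l$, with $g_{lk}=0$ where $\rho_l=0$. Since $J$ is antisymmetric and $J_{lk}$ vanishes with $\rho_l$,
\begin{equation}\label{master}
\partial_s\rho_k=\sum_{l\ne k}\rho_l\,g_{lk}-\rho_k\sum_{l\ne k}g_{kl}.
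\end{equation}
In particular $\sum_lg_{kl}\ge-\partial_s\ln\rho_k$. So the process almost surely leaves level $k$ before $\rho_k$ vanishes.

Let $G_k(s',s)=\exp(-\int_{s'}^s\sum_lg_{kl})$ if $\rho_k>0$ on $[s',s]$, and let $G_k(s',s)=0$ otherwise. We integrate \eqref{master} from the last zero of $\rho_k$ before $s$, or from $-R$ if there is none. This gives
$$\rho_k(s)=\rho_k(-R)\,G_k(-R,s)+\int_{-R}^s\sum_{l\ne k}\rho_l(s')\,g_{lk}(s')\,G_k(s',s)\,ds'.$$
Let $P_k^{(n)}(s)$ be the probability of being on level $k$ after at most $n$ hops. It satisfies the same formula, with $P_l^{(n-1)}$ in place of $\rho_l$ under the integral and $P^{(-1)}=0$. By induction, $P^{(n)}_k\le\rho_k$. The expected number of hops is therefore at most $\int\sum_{l\ne k}[J_{lk}]_+\,ds$, which gives the stated bound. So hops do not accumulate, and the limits $\lim_nP^{(n)}_k$ add up to $1$. They must then equal $\rho_k$.

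Now let $\kappa>0$. Just after a collapse we have $\rho_k=\delta_{\ell k}$, so the preceding argument applies again. Given the collapse times before $s$ and the active levels at those times, $c(s)$ is determined and $\ell(s)$ has the law $\rho(s)$. On average, a collapse thus replaces $cc^*$ by $\sum_l\pi_l\,cc^*\pi_l$. Conditioning on the time of the last collapse, we obtain
\begin{align*}
\varrho(s)={}&\e^{-\kappa(s+R)}\,U_y(s,-R)\,\varrho(-R)\,U_y(s,-R)^*\\
&+\kappa\int_{-R}^s\e^{-\kappa(s-s')}\,U_y(s,s')\sum_l(\pi_l\varrho\pi_l)(s')\;U_y(s,s')^*\,ds'.
\end{align*}
This is the integral form of \eqref{lindblad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFGG} J.~E.~Avron, M.~Fraas, G.~M.~Graf, P.~Grech, \emph{Landau--Zener tunneling for dephasing Lindblad evolutions}, Comm. Math. Phys. 305 (2011).

\bibitem{CR} M.~Combescure, D.~Robert, \emph{Coherent States and Applications in Mathematical Physics}, Springer, 2012.

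\bibitem{Cu} M.~Curely, \emph{Propagation of wave packets close to conical intersections}, arXiv:2509.06420.

\bibitem{Da} M.~H.~A.~Davis, \emph{Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models}, J. Roy. Statist. Soc. Ser. B 46 (1984).

\bibitem{FGH} C.~Fermanian Kammerer, S.~Gamble, L.~Hari, \emph{Propagation of coherent states through conical intersections}, arXiv:2112.11784.

\bibitem{FG} C.~Fermanian Kammerer, P.~G\'erard, \emph{Mesures semi-classiques et croisement de modes}, Bull. Soc. Math. France 130 (2002).

\bibitem{FL08} C.~Fermanian Kammerer, C.~Lasser, \emph{Propagation through generic level crossings: a surface hopping semigroup}, SIAM J. Math. Anal. 40 (2008).

\bibitem{FL17} C.~Fermanian Kammerer, C.~Lasser, \emph{An Egorov theorem for avoided crossings of eigenvalue surfaces}, Comm. Math. Phys. 353 (2017).

\bibitem{FR} C.~Fermanian Kammerer, V.~Rousse, \emph{Semi-classical analysis of a conjoint crossing of three symmetric modes}, arXiv:0904.0211.

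\bibitem{GT} H.-O.~Georgii, R.~Tumulka, \emph{Global existence of Bell's time-inhomogeneous jump process for lattice quantum field theory}, Markov Process. Related Fields 11 (2005).

\bibitem{GMMP} P.~G\'erard, P.~A.~Markowich, N.~J.~Mauser, F.~Poupaud, \emph{Homogenization limits and Wigner transforms}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{GP} G.~Granucci, M.~Persico, \emph{Critical appraisal of the fewest switches algorithm for surface hopping}, J. Chem. Phys. 126 (2007).

\bibitem{Hag} G.~A.~Hagedorn, \emph{Molecular propagation through electron energy level crossings}, Mem. Amer. Math. Soc. 111 (1994), no.~536.

\bibitem{JT} A.~W.~Jasper, D.~G.~Truhlar, \emph{Non-Born--Oppenheimer molecular dynamics of Na$\cdots$FH photodissociation}, J. Chem. Phys. 127 (2007).

\bibitem{Ka} R.~Kapral, \emph{Surface hopping from the perspective of quantum-classical Liouville dynamics}, Chem. Phys. 481 (2016).

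\bibitem{LL} C.~Lasser, C.~Lubich, \emph{Computing quantum dynamics in the semiclassical regime}, Acta Numer. 29 (2020).

\bibitem{LT} C.~Lasser, S.~Teufel, \emph{Propagation through conical crossings: an asymptotic semigroup}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{LZ} J.~Lu, Z.~Zhou, \emph{Frozen Gaussian approximation with surface hopping for mixed quantum-classical dynamics: a mathematical justification of fewest switches surface hopping algorithms}, Math. Comp. 87 (2018).

\bibitem{Ru} J.~E.~Runeson, \emph{On decoherence in surface hopping: the nonadiabaticity threshold}, arXiv:2507.18381.

\bibitem{SBPR} B.~J.~Schwartz, E.~R.~Bittner, O.~V.~Prezhdo, P.~J.~Rossky, \emph{Quantum decoherence and the isotope effect in condensed phase nonadiabatic molecular dynamics simulations}, J. Chem. Phys. 104 (1996).

\bibitem{SOL} J.~E.~Subotnik, W.~Ouyang, B.~R.~Landry, \emph{Can we derive Tully's surface-hopping algorithm from the semiclassical quantum Liouville equation? Almost, but only with decoherence}, J. Chem. Phys. 139 (2013).

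\bibitem{Tu} J.~C.~Tully, \emph{Molecular dynamics with electronic transitions}, J. Chem. Phys. 93 (1990).

\bibitem{Ze} C.~Zener, \emph{Non-adiabatic crossing of energy levels}, Proc. Roy. Soc. London Ser. A 137 (1932).

\end{thebibliography}

\end{document}
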